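\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dp}{\mathbf{Perf}}
\newcommand{\ld}{\mathbf{L}}
\newcommand{\rd}{\mathbf{R}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
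\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Exactly when does full imply faithful?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Orlov and Stellari proved that a non-zero full exact functor from the perfect or the bounded coherent complexes on a connected noetherian scheme is faithful. We classify the kernels of full exact functors from these categories on every quasi-compact quasi-separated scheme, allowing supports. Without supports, they correspond to the pure ideals of the ring of global functions. We then prove that full implies faithful for the unbounded derived category of a connected noetherian scheme if and only if the scheme is singular or has dimension at least two. We also give a necessary and sufficient condition for the kernel of a full exact functor to split off from an arbitrary idempotent complete triangulated category.
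\end{abstract}

\maketitle

\section{Introduction}

Fullness and faithfulness are independent properties of a functor, but for exact functors the first comes close to implying the second. Let us say that \emph{full implies faithful} for a triangulated category $\cat{S}$ if every full exact functor from $\cat{S}$ to a triangulated category is either zero or faithful. Canonaco, Orlov and Stellari \cite[Thm.\ 1.2]{COS} established this property for the categories $\Dp_Z(X)$ and $\Db_Z(X)$ of perfect and of bounded coherent complexes on a noetherian scheme $X$, supported on a connected closed subset $Z$.

They also gave a non-noetherian counterexample, which can be understood as follows. An ideal $J$ of a commutative ring $R$ is \emph{pure} if for every $r\in J$ there is $s\in J$ with $sr=r$. In this case $R/J$ is the localization of $R$ at $1+J$. Hence the functor $\Dp(R)\to\Dp(R/J)$ acts on morphisms by the surjections
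\[
\Hom(A,B)\longrightarrow\Hom(A,B)\otimes_RR/J,
\]
and it is neither zero nor faithful unless $J=R$ or $J=0$. This leaves open whether there are other obstructions, what happens on non-affine schemes, and what happens for unbounded complexes. So we ask:
\medskip

\centerline{\sf For which schemes, and which derived categories, does full imply faithful?}
\medskip

We know of two related works after \cite{COS}. Ringel and Zhang \cite{RZ} show that a morphism killed by a full exact functor factors through an object of its kernel, and they give abstract criteria for a Verdier quotient functor to be full. Sanders \cite[Sect.\ 7]{Sa} studies full tensor functors preserving coproducts. He shows for instance that a map of commutative rings $R\to R'$ induces a full functor on unbounded derived categories only if $R'$ is the quotient of $R$ by an idempotent. Our functors are not assumed to preserve tensor products or coproducts, nor to lift to enhancements.

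Our first result, proved in Section \ref{sec:cat}, is categorical. We write $\ker\F$ for the full subcategory of objects sent to zero by $\F$.

\begin{thm}\label{thm:cat}
Let $\cat{S}$ be an idempotent complete triangulated category, generated as a thick subcategory by a class of objects $G$. For a full exact functor $\F\colon\cat{S}\to\cat{T}$ the following are equivalent:
\begin{itemize}
\item[(a)] there is an orthogonal decomposition $\cat{S}=(\ker\F)^\perp\oplus\ker\F$;
\item[(b)] for every $A\in G$, the kernel of $\End(A)\to\End(\F(A))$ is finitely generated as a right ideal.
\end{itemize}
They imply that $\F$ is faithful on $(\ker\F)^\perp$. They hold whenever $\End(A)$ is weakly idempotent noetherian for all $A\in G$.
\end{thm}

The last condition (Definition \ref{def:win}) is satisfied by the idempotent noetherian rings of \cite{COS} and by all semilocal rings. Thus the theorem contains \cite[Thm.\ 1.1]{COS}, where $\cat{S}$ must moreover consist of compact objects in a compactly generated category.

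In Section \ref{sec:geo} we turn to a quasi-compact quasi-separated scheme $X$. Here $\Db(X)$ denotes the category of pseudo-coherent complexes with bounded cohomology, which is the usual one if $X$ is noetherian. Even when $X$ is far from affine, global functions turn out to be the only obstruction.

\begin{thm}\label{thm:main}
Let $X$ be a quasi-compact quasi-separated scheme, let $R=\Gamma(X,\ko_X)$, and let $\cat{S}$ be a strictly full triangulated subcategory of $\Db(X)$ containing $\Dp(X)$. For every full exact functor $\F\colon\cat{S}\to\cat{T}$ there is a unique pure ideal $J\subseteq R$ such that $\F$ induces isomorphisms
\[
\Hom(A,B)\otimes_RR/J\cong\Hom(\F(A),\F(B))\qquad\text{for all }A,B\in\cat{S}.
\]
Every pure ideal occurs. In particular, full implies faithful for $\cat{S}$ if and only if $0$ and $R$ are the only pure ideals of $R$.
\end{thm}

This is deduced from a version with supports. A subset $Z\subseteq X$ is \emph{Thomason} if it is a union of closed subsets with quasi-compact complement. A subset $W\subseteq Z$ is called \emph{pure} if, on every derived closed subscheme supported in $Z$, its complement is cut out by a pure ideal of global functions (see Definition \ref{def:pure}).

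\begin{thm}\label{thm:supp}
Let $Z$ be a Thomason subset of a quasi-compact quasi-separated scheme $X$, and let $\cat{S}$ be a strictly full triangulated subcategory of $\Db_Z(X)$ containing $\Dp_Z(X)$. Then
\[
W\longmapsto\cat{S}_W:=\{A\in\cat{S}:\supp A\subseteq W\}
\]
is a bijection from the pure subsets of $Z$ to the kernels of full exact functors with source $\cat{S}$. In particular, full implies faithful for $\cat{S}$ if and only if $\emptyset$ and $Z$ are the only pure subsets of $Z$.
\end{thm}

Section \ref{sec:unb} treats the category $\D_Z(X)$ of unbounded complexes with quasi-coherent cohomology supported on $Z$. Its endomorphism rings do not satisfy the chain conditions above, and the answer has a different shape.

\begin{thm}\label{thm:unb}
Let $Z$ be a non-empty connected closed subset of a noetherian scheme $X$. Then full implies faithful for $\D_Z(X)$ if and only if, for some $z\in Z$, the ring $\ko_{X,z}$ is not regular or has dimension at least $2$.
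\end{thm}

So the property fails for the unbounded derived category of a smooth curve, but holds for that of a surface, of a nodal curve or of the dual numbers. We do not know the analogue of Theorem \ref{thm:unb} for non-noetherian schemes. In Section \ref{sec:counter} we show that the criterion in Theorem \ref{thm:main} cannot be expressed in terms of the topology of $X$, and that the hypotheses of Theorem \ref{thm:cat} are sharp.

\section{Two general lemmas}\label{sec:gen}

Given an exact functor $\F\colon\cat{S}\to\cat{T}$, we call a morphism $f$ \emph{null} if $\F(f)=0$. We denote by $I(A)\subseteq\End(A)$ the ideal of null endomorphisms. Note that $A\in\ker\F$ as soon as $I(A)$ contains an isomorphism.

Fullness will be used only through the following lemma, whose argument is extracted from the proof of \cite[Lemma 2.1]{COS}.

\begin{lem}\label{lem:units}
Let $\F\colon\cat{S}\to\cat{T}$ be a full exact functor.
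\begin{itemize}
\item[(i)] Given finitely many null morphisms $f_i\colon A_i\to B$, there is $b\in I(B)$ with $bf_i=f_i$ for all $i$. Dually, given finitely many null morphisms $f_i\colon A\to B_i$, there is $a\in I(A)$ with $f_ia=f_i$ for all $i$.
\item[(ii)] For $a\in I(A)$, the cone of $1-a$ lies in $\ker\F$. The functor $\F$ is faithful if and only if $\ker\F=0$.
\end{itemize}
\end{lem}

\begin{proof}
Taking a direct sum, we reduce (i) to a single null morphism $f\colon A\to B$. Let $g\colon B\to C$ be the map to its cone. Then $\F(g)$ is a split monomorphism, so by fullness there is $h\colon C\to B$ with $\F(hg)=\id$. Take $b=1-hg$. The other half is dual.

The first claim of (ii) holds because $\F(1-a)=\id$. If $\ker\F=0$ and $f$ is null, then $f(1-a)=0$ with $1-a$ invertible, so $f=0$. The converse is clear.
\end{proof}

The next lemma goes in the other direction; compare \cite[Thm.\ 1.2]{RZ}.

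\begin{lem}\label{lem:quot}
Let $\cat{K}\subseteq\cat{S}$ be a thick subcategory and $\pi\colon\cat{S}\to\cat{S}/\cat{K}$ the quotient functor. Suppose that for every $f\colon A\to B$ with $B\in\cat{K}$ there is $a\in\End(A)$ with $fa=f$ and $\pi(a)=0$. Then $\pi$ is full.
\end{lem}

\begin{proof}
Every morphism of $\cat{S}/\cat{K}$ has the form $\pi(g)\pi(s)^{-1}$, where $s$ sits in a distinguished triangle $A'\xrightarrow{s}A\xrightarrow{f}B$ with $B\in\cat{K}$. Since $f(1-a)=0$, we have $1-a=su$ for some $u$. Then $\pi(s)^{-1}=\pi(u)$.
\end{proof}

\section{The categorical case}\label{sec:cat}

An \emph{orthogonal decomposition} $\cat{S}=\cat{S}_1\oplus\cat{S}_2$ consists of two full triangulated subcategories, with no non-zero morphisms between them in either direction, such that every object is the direct sum of an object of each.

\begin{definition}\label{def:win}
A ring $R$ is \emph{weakly idempotent noetherian} if every sequence $(a_i)_{i\in\NN}$ in $R$ satisfying
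\begin{equation}\label{eq:seq}
a_ja_i=a_ia_j=a_i\qquad\text{for all }i<j
\end{equation}
is eventually constant.
\end{definition}

\begin{remark}\label{rmk:win}
Suppose that \eqref{eq:seq} holds and that $a_iR=a_nR$ for $i\geq n$. Then $a_ja_i=a_i$ for all $i,j>n$, and so $a_i=a_j$ because these elements commute. Thus the idempotent noetherian rings of \cite{COS}, in which such chains of right ideals stabilize by definition, are weakly idempotent noetherian.

Moreover, $R$ is weakly idempotent noetherian if its quotient by the Jacobson radical is. Indeed, $c=a_{i+2}-a_{i+1}$ satisfies $(a_{i+3}-a_i)c=c$, which forces $c=0$ once $a_{i+3}-a_i$ is in the radical. This covers semilocal rings.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
The restriction of $\F$ to $(\ker\F)^\perp$ has zero kernel, so it is faithful by Lemma \ref{lem:units}. If (a) holds, $I(A)$ is therefore generated by the projector onto the component of $A$ in $\ker\F$. This gives (b).

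Assume (b), set $\cat{L}=(\ker\F)^\perp\cap{}^\perp(\ker\F)$, and let $A\in G$. Lemma \ref{lem:units}, applied to generators of $I(A)$, gives $b\in I(A)$ with $bf=f$ for all $f\in I(A)$. In particular $b^2=b$. Write $A=A'\oplus A''$, where $b$ projects onto $A''$. Then $A''\in\ker\F$ and $I(A')=0$. By Lemma \ref{lem:units}, every null morphism from or to $A'$ vanishes, so $A'\in\cat{L}$.

Now consider all direct sums of an object of $\cat{L}$ and an object of $\ker\F$. Morphisms between them are diagonal and idempotents split, so they form a thick subcategory. It contains $G$, hence equals $\cat{S}$. It follows that $\cat{L}=(\ker\F)^\perp$ and that (a) holds.

Finally, any finite subset of $I(A)$ has a two-sided unit in $I(A)$: if $fa=f=bf$, then $a+b-ab$ fixes $f$ on both sides. Suppose that $I(A)$ is not finitely generated. Start from $a_0=0$. Given $a_0,\dots,a_n\in I(A)$, pick $f\in I(A)\setminus a_n\End(A)$ and let $a_{n+1}\in I(A)$ be a two-sided unit for $a_0,\dots,a_n,f$. Then \eqref{eq:seq} holds and $a_{n+1}\neq a_n$ for all $n$. So $\End(A)$ is not weakly idempotent noetherian.
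\end{proof}

\section{The geometric case}\label{sec:geo}

In this section $X$ is a quasi-compact quasi-separated scheme. We first prove three lemmas about complexes on $X$, and then Theorems \ref{thm:supp} and \ref{thm:main}.

\subsection{General setting}

Let $\D(X)$ be the derived category of $\ko_X$-modules with quasi-coherent cohomology. The support of a complex is the set of points where its stalk is non-zero. For a closed point $x$ we write $\ko_x$ for the skyscraper sheaf with stalk the residue field $k(x)$.

If $A\in\Db(X)$ has cohomology in degrees $[m,n]$, Nakayama's lemma gives
\[
\supp A=\bigcup_{i=m}^n\{x\in X:H^i(A\otimes^{\ld}k(x))\neq0\}.
\]
Each set on the right is locally defined by the vanishing of finitely many minors. So $\supp A$ is closed and \emph{constructible}, that is, its complement is quasi-compact. In particular nothing is lost by assuming in Theorem \ref{thm:supp} that $Z$ is Thomason.

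We use the following known facts.
\begin{itemize}
\item[(F1)] $X$ is a cofiltered limit of noetherian schemes $X_i$ with affine transition maps. Every perfect complex and every constructible closed subset of $X$ is pulled back from some $X_i$. See \cite[Prop.\ 3.20 and App.\ C]{TT}.
\item[(F2)] If $P$ is perfect, then $\Hom(P,-)$ commutes with filtered colimits of quasi-coherent sheaves. Moreover, for some $N$, it vanishes on all objects of $\D(X)$ with cohomology in degrees $\leq-N$. Both follow from the affine case by Mayer--Vietoris.
\item[(F3)] For $A\in\Db(X)$ and $N\in\NN$, there are a perfect complex $P$ with $\supp P\subseteq\supp A$ and a morphism $P\to A$ whose cone has cohomology in degrees $\leq-N$. See \cite[Thm.\ 4.1]{LN} and, for supports, \cite[Tag 08ES]{St}.
\end{itemize}

\begin{definition}\label{def:pure}
By a \emph{derived closed subscheme} $Y$ of $X$ we mean a morphism $p\colon X\to X_0$ to a noetherian scheme together with a closed subscheme $Y_0\subseteq X_0$. We set
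\[
|Y|=p^{-1}(Y_0),\qquad\ko_Y=\ld p^*\ko_{Y_0},\qquad\Gamma(Y)=\Hom(\ko_X,\ko_Y).
\]
Since $\ko_Y$ is a commutative monoid in $\D(X)$, the group $\Gamma(Y)$ is a commutative ring. An element $r\in\Gamma(Y)$ induces a section of $H^0(\ko_Y)=p^*\ko_{Y_0}$, so it has a value $r(x)\in k(x)$ at each $x\in|Y|$.

A subset $W$ of a Thomason subset $Z$ is \emph{pure} if, for every such $Y$ with $|Y|\subseteq Z$, the set $|Y|\setminus W$ is the common zero locus of a pure ideal of $\Gamma(Y)$.
\end{definition}

Note that finitely many elements $r_i$ of a pure ideal have a common unit in it: if $s_ir_i=r_i$, take $1-\prod(1-s_i)$. By (F1), every constructible closed subset is of the form $|Y|$. It is also the support of a perfect complex, obtained by pulling back an approximation (F3) of $\ko_{Y_0}$.

We say that a morphism \emph{vanishes on} an open subset $U$ if its restriction is zero in $\D(U)$. The first lemma is standard.

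\begin{lem}\label{lem:MV}
If $h\colon A\to B$ vanishes on $U'$ and $g\colon B\to E$ vanishes on $U$, then $gh$ vanishes on $U\cup U'$.
\end{lem}

\begin{proof}
We work with arbitrary complexes of $\ko_X$-modules and may assume $X=U\cup U'$. Let $j,j'$ be the inclusions of $U,U'$. Then $g$ factors through the cocone $E'$ of $E\to\rd j_*j^*E$. Since $E'|_U=0$, the map $E'\to\rd j'_*j'^*E'$ is an isomorphism on both $U$ and $U'$. Hence $\Hom(A,E')=\Hom(A|_{U'},E'|_{U'})$, and the composition $A\to B\to E'$ is zero.
\end{proof}

\begin{lem}\label{lem:action}
For every $A\in\Db(X)$ there are a derived closed subscheme $Y$ with $|Y|=\supp A$ and a ring homomorphism $\rho\colon\Gamma(Y)\to\End(A)$ such that, for all $r$, the cone of $\rho(r)$ is supported in $\{x\in|Y|:r(x)=0\}$.
\end{lem}

\begin{proof}
By (F3), $A\cong\tau_{\geq m}P$ for some $m$ and some perfect complex $P$ with the same support. Truncation is an additive functor commuting with stalks, so it suffices to treat $P$. Write $P=\ld p^*P_0$, with $p\colon X\to X_0$ as in (F1). By a standard application of the Artin--Rees lemma, $P_0$ is isomorphic to a bounded complex of coherent sheaves supported on $\supp P_0$. This is a complex of $\ko_{Y_0}$-modules for a suitable subscheme structure $Y_0$ on $\supp P_0$.

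Thus $P$ is a module over the monoid $\ko_Y$, and we define $\rho(r)$ as the composition $P\xrightarrow{r\otimes1}\ko_Y\otimes^{\ld}P\to P$. On cohomology sheaves it is multiplication by the section of $H^0(\ko_Y)$ induced by $r$, which is invertible wherever $r(x)\neq0$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $P$ be perfect and let $x\in\supp P$ be a closed point. Every morphism $\varphi\colon P\to\ko_x$ factors through a perfect complex $P'$ such that $\supp P'\subseteq\supp P$ and $\dim_{k(x)}\Hom(P',\ko_x)=1$.
\end{lem}

\begin{proof}
Write $X=\varprojlim_{i\geq0}X_i$ as in (F1), with maps $p_i\colon X\to X_i$ and $q_i\colon X_i\to X_0$, in such a way that $P=\ld p_0^*P_0$. Set $P_i=\ld q_i^*P_0$, and let $Y_i\subseteq\supp P_i$ be the reduced closure of $p_i(x)$. The sheaf $q_{i*}\ko_{Y_i}$ is the image of $q_{i*}\ko_{X_i}$ in $p_{0*}\ko_x$. As $\ko_X\to\ko_x$ is surjective and $p_0$ is affine, these images exhaust $p_{0*}\ko_x$. By adjunction and (F2), $\varphi$ is therefore induced by a morphism $P_i\to\ko_{Y_i}$ for some $i$.

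By (F2) and (F3) on $X_i$, this morphism factors through a perfect complex $P_i'$ supported on $Y_i$ with $\tau_{\geq0}P_i'\cong\ko_{Y_i}$. Take $P'=\ld p_i^*P_i'$. Its support lies in $p_i^{-1}(Y_i)\subseteq\supp P$, and $\Hom(P',\ko_x)=\Hom(p_i^*\ko_{Y_i},\ko_x)\cong k(x)$.
\end{proof}

\subsection{Kernels of full functors}

Let $Z$ and $\cat{S}$ be as in Theorem \ref{thm:supp}. On a non-affine scheme a thick subcategory need not be defined by a support condition. The main step is to show that the kernel of a full functor always is.

\begin{prop}\label{prop:key}
Let $\F\colon\cat{S}\to\cat{T}$ be a full exact functor and let $W\subseteq Z$ be the union of the supports of the objects of $\ker\F$.
\begin{itemize}
\item[(i)] Every null morphism vanishes on an open neighbourhood of $X\setminus W$.
\item[(ii)] For every $P\in\Dp_Z(X)$ and every closed subset $C$ of $X$ contained in $W$, there is $a\in I(P)$ such that $1-a$ vanishes on an open neighbourhood of $C$.
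\item[(iii)] $\ker\F=\cat{S}_W$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:units}, a null morphism $f$ satisfies $f(1-a)=0$, where the cone of $1-a$ lies in $\ker\F$. So $f$ vanishes outside the support of this cone.

(ii) Fix a closed point $x$ of $X$ lying in $W$. For $A\in\cat{S}$, call $\varphi\colon A\to\ko_x[n]$ \emph{negligible} if it factors through a null morphism $A\to B$ of $\cat{S}$. This property is preserved by shifts and by precomposition with morphisms of $\cat{S}$. By Lemma \ref{lem:units}, given finitely many negligible morphisms $\varphi_i$ with source $A$, there is $a\in I(A)$ with $\varphi_ia=\varphi_i$ for all $i$.

Choose $K\in\ker\F$ with $x\in\supp K$. There is a non-zero morphism $K\to\ko_x[n]$, and it is negligible. Precomposing with a sufficiently good approximation (F3) and shifting, we obtain a non-zero negligible $\psi\colon Q\to\ko_x$ with $Q\in\Dp_Z(X)$.

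We claim that every $\varphi\colon P\to\ko_x$ is negligible. Lemma \ref{lem:factor}, applied to $(\varphi,\psi)\colon P\oplus Q\to\ko_x$, gives $P'\in\Dp_Z(X)$ and factorizations
\[
\varphi=\chi h,\qquad\psi=\chi g,\qquad\chi\colon P'\to\ko_x,
\]
where $\Hom(P',\ko_x)$ is one-dimensional. Choose $c\in I(Q)$ with $\psi c=\psi$, and then $b\in I(P')$ with $bgc=gc$. Since $\chi bgc=\psi\neq0$, we have $\chi b\neq0$. So $\chi$ is a scalar multiple of $\chi b$. Hence $\chi$ is negligible, and so is $\varphi$.

Applying the claim to the shifts of $P$, we find $a_x\in I(P)$ fixing a basis of the finite-dimensional space $\bigoplus_n\Hom(P,\ko_x[n])$. Thus $a_x$ is the identity on $P\otimes^{\ld}k(x)$. As its cone is perfect, $a_x$ is an isomorphism on an open neighbourhood $U_x$ of $x$. Choose $b_x\in I(P)$ with $(1-b_x)a_x=0$. Then $1-b_x$ vanishes on $U_x$.

Every non-empty closed subset of $X$ contains a closed point. Hence the $U_x$, for $x$ a closed point of $C$, cover $C$, and finitely many $U_{x_1},\dots,U_{x_l}$ suffice. By Lemma \ref{lem:MV} we may take $a=1-(1-b_{x_1})\cdots(1-b_{x_l})$.

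(iii) By definition $\ker\F\subseteq\cat{S}_W$. Let $P\in\cat{S}_W$ be perfect and apply (ii) with $C=\supp P$. Since $\id_P$ vanishes outside $C$, Lemma \ref{lem:MV} gives $1-a=0$, so $P\in\ker\F$. For arbitrary $A\in\cat{S}_W$, (F3) provides such a $P$ and a morphism $g\colon P\to A$ which is surjective on cohomology. It is null, so $bg=g$ for some $b\in I(A)$. Then $b$ is the identity on cohomology, hence an isomorphism, and $A\in\ker\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
We first show that the set $W$ of Proposition \ref{prop:key} is pure. Let $Y$ be a derived closed subscheme with $|Y|\subseteq Z$. Let $J\subseteq\Gamma(Y)$ be the ideal of elements vanishing on some open neighbourhood of $X\setminus W$. Pulling back an approximation (F3) of $\ko_{Y_0}$ and using (F2) for $\ko_X$, we factor the unit of $\ko_Y$ as
\[
\ko_X\xrightarrow{u}P\xrightarrow{v}\ko_Y,\qquad P\in\Dp_Z(X).
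\]
For a closed subset $C$ of $X$ contained in $W$, take $a$ as in Proposition \ref{prop:key}(ii) and set $s_C=vau$. Then $s_C\in J$ by part (i), and $1-s_C$ vanishes near $C$.

If $r\in J$ vanishes on $U\supseteq X\setminus W$, then so does multiplication by $r$ on $\ko_Y$. Lemma \ref{lem:MV} gives $r(1-s_{X\setminus U})=0$, so $J$ is pure. If $x\in W\cap|Y|$, then the closure $C$ of $x$ lies in $W$ and $s_C(x)=1$. Hence the zero locus of $J$ is $|Y|\setminus W$.

Conversely, let $W$ be pure. We check the hypothesis of Lemma \ref{lem:quot} for $\pi\colon\cat{S}\to\cat{S}/\cat{S}_W$, whose kernel is $\cat{S}_W$. Let $f\colon A\to B$ with $B\in\cat{S}_W$. Take $Y$ and $\rho$ for $A$ as in Lemma \ref{lem:action}, and a pure ideal $J\subseteq\Gamma(Y)$ with zero locus $|Y|\setminus W$. The quasi-compact set $|Y|\cap\supp B$ is covered by the non-vanishing loci of finitely many $r_i\in J$. Choose $s_1,s_2,s_3\in J$ with
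\[
s_1r_i=r_i\ \text{ for all }i,\qquad s_2s_1=s_1,\qquad s_3s_2=s_2,
\]
and put $a=\rho(s_2)$. As $s_1$ has value $1$ on $|Y|\cap\supp B$, the morphism $\rho(s_1)$ is invertible on an open neighbourhood of $\supp B$. So $1-a$ vanishes there, and $f(1-a)=0$ by Lemma \ref{lem:MV}. On the other hand, the cone of $\rho(1-s_3)$ lies in $\cat{S}_W$ and $\rho(1-s_3)a=0$. Therefore $\pi(a)=0$, and $\pi$ is full.

It remains to see that $\cat{S}_W$ determines the pure subset $W$. Given $x\in W$, choose $Y$ with $x\in|Y|\subseteq Z$ and a pure ideal $J$ as above. There is $s\in J$ with $s(x)=1$. The set $\{y\in|Y|:s(y)=1\}$ is closed, constructible and contained in $W$. So it is the support of a perfect complex in $\cat{S}_W$. Thus $W$ is the union of the supports of the objects of $\cat{S}_W$. The last assertion of the theorem follows from Lemma \ref{lem:units}(ii).
\end{proof}

The following consequence contains \cite[Thm.\ 1.2]{COS}.

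\begin{cor}\label{cor:comp}
In Theorem \ref{thm:supp}, suppose that $Z$ is closed, constructible and connected, with finitely many irreducible components. Then full implies faithful for $\cat{S}$.
\end{cor}

\begin{proof}
A pure subset $W$ is open in $Z$, as one sees by taking $|Y|=Z$. It is also stable under specialization, being a union of supports. So it is a union of irreducible components, and hence closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The only candidate is $J=I(\ko_X)$, which is pure by Lemma \ref{lem:units}. Let $W$ be as in Proposition \ref{prop:key}. By parts (i) and (ii), the zero locus of $J$ in $X$ is $X\setminus W$.

A null morphism $f$ vanishes on some open $U\supseteq X\setminus W$, and by (ii) there is $s\in J$ with $1-s$ vanishing near $X\setminus U$. So $f=sf$ by Lemma \ref{lem:MV}. Conversely, let $s\in J$ and choose $s'\in J$ with $(1-s')s=0$. For every $A$, the cone of $(1-s')\id_A$ lies in $\cat{S}_W=\ker\F$, so $s\cdot\id_A$ is null. Thus the null morphisms $A\to B$ are exactly the elements of $J\Hom(A,B)$, as required.

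Now let $J$ be any pure ideal and let $W$ be the complement of its zero locus. The ideals $J\Gamma(Y)$ show that $W$ is pure. So the quotient by $\cat{S}_W$ is a full functor, whose associated pure ideal $J'$ has the same zero locus as $J$. To see that $J=J'$, let $r\in J$ and choose $s\in J$ with $(1-s)r=0$. The closed set $\{x:s(x)=1\}\subseteq W$ is covered by the non-vanishing loci of finitely many $r_i'\in J'$. Let $s'\in J'$ be a common unit for the $r_i'$. Then $(1-s')r$ vanishes wherever $1-s$ or some $r_i'$ is invertible, that is, everywhere. So $r\in J'$, and we conclude by symmetry.
\end{proof}

\section{The unbounded case}\label{sec:unb}

In this section $X$ is noetherian, $Z$ is a non-empty connected closed subset, and $\F\colon\D_Z(X)\to\cat{T}$ is a full exact functor. The difficulty is that $\ker\F$ is not known to be closed under infinite direct sums. We get around it by constructing large complexes whose endomorphisms are strongly constrained by their behaviour on a small part.

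\subsection{Reduction to graded sheaves}

By a \emph{sheaf} we now mean a quasi-coherent sheaf supported on $Z$. We recall some facts from \cite[Ch.\ II, \S7]{Ha}. The injective hull of a sheaf is again a sheaf in this sense, and it is injective as an $\ko_X$-module. Injectivity can be tested on stalks. Every injective sheaf is a direct sum of injective hulls of sheaves $\ko_V$, with $V\subseteq Z$ integral and closed.

We regard a $\ZZ$-graded sheaf as a complex with zero differential. If its components are injective, such a complex $E$ is K-injective, being their product. Then
\[
\Hom_{\D(X)}(A,E)=\Hom_{\mathrm{gr}}(H^*(A),E).
\]
Let $\kk$ be the class of graded sheaves lying in $\ker\F$. It is closed under shifts and extensions.

\begin{lem}\label{lem:graded}
\begin{itemize}
\item[(i)] If $f$ is null, then $\im H^*(f)\in\kk$.
\item[(ii)] $\kk$ is closed under subobjects, quotients and injective hulls.
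\item[(iii)] If $q\colon H^*(A)\to L$ is a graded map with $L\in\kk$, then $qH^*(a)=q$ for some $a\in I(A)$. In particular $H^*(A)\in\kk$ implies $A\in\ker\F$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $f\colon A\to B$ be null and put $L=\im H^*(f)$. Let $e\colon B\to E$ correspond to an injective hull of $H^*(B)$, and choose $b\in I(E)$ with $bef=ef$. The inclusion $i\colon L\to E$ satisfies $bi=i$, so it is null. Hence $ia=i$ for some $a\in I(L)$. Then $H^*(a)=\id$, so $a$ is an isomorphism and $L\in\kk$.

(ii) Any morphism with source or target in $\kk$ is null, so (i) gives the claim for subobjects and quotients. If $E$ is the injective hull of $L\in\kk$, there is $b\in I(E)$ fixing $L$. Since $L$ is essential, $b$ is injective, and $E\cong\im b\in\kk$ by (i).

(iii) Let $E$ be the injective hull of $L$. The morphism $A\to E$ defined by $q$ is null by (ii). Now apply Lemma \ref{lem:units}.
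\end{proof}

For a sheaf $M$ and a cardinal $\lambda$, let $M^{(\lambda)}$ be the direct sum of $\lambda$ copies of $M$. Let $M\langle\lambda\rangle$ be the graded sheaf equal to $M^{(\lambda)}$ in every degree, and set
\[
\kn=\{M:M\langle\lambda\rangle\in\kk\text{ for all }\lambda\}.
\]
This class is closed under subobjects, quotients, finite direct sums, injective hulls and $M\mapsto M^{(\lambda)}$.

\begin{lem}\label{lem:spread}
Let $V\subseteq Z$ be an integral closed subscheme and $y\in V$ a closed point. Then $\ko_V\in\kn$ if and only if $\ko_y\in\kn$.
\end{lem}

\begin{proof}
One implication holds because $\ko_y$ is a quotient of $\ko_V$. If $\ko_y\in\kn$, Lemma \ref{lem:graded}(iii) gives a null endomorphism $a$ of $\ko_V\langle\lambda\rangle$ such that $H^*(a)$ is the identity on the fibre at $y$. Each $H^n(a)$ is a column-finite matrix of functions on $V$, whose finite principal minors have value $1$ at $y$. As $V$ is integral, $H^n(a)$ is injective. So $\ko_V\langle\lambda\rangle\cong\im H^*(a)\in\kk$.
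\end{proof}

\subsection{Complexes supported at a point}

Fix a closed point $z\in Z$ with local ring $(R,\m,k)$. We identify $\m$-power torsion $R$-modules with sheaves supported at $z$, so that $k=\ko_z$.

We first deal with large sums in a single degree. The modules used below are Walker's $P_\beta$; see \cite{BS} for their construction over a discrete valuation ring and for another application to derived categories.

\begin{lem}\label{lem:walker}
If $R$ is not a field and $k\in\kk$, then $k^{(\lambda)}\in\kk$ for every cardinal $\lambda$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is regular, uncountable and larger than the cardinality of the injective hull of $k$. It suffices to find an $\m$-power torsion module $L\in\kk$ of cardinality at least $\lambda$. Indeed, $L$ embeds in the injective hull of its socle, so the socle then has dimension at least $\lambda$. Note that all modules of finite length lie in $\kk$.

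Let $\Sigma$ be the set of finite strictly decreasing sequences of ordinals less than $\lambda$, including the empty one. For $\sigma\neq\emptyset$, let $\sigma^-$ be obtained by deleting the last entry. For $\alpha<\lambda$, let $\Sigma_\alpha$ consist of $\emptyset$ and the sequences with last entry $\geq\alpha$. Then $\Sigma_0=\Sigma$ and, for limit ordinals $\gamma$,
\begin{equation}\label{eq:tree}
\Sigma_{\alpha+1}=\{\sigma^-:\emptyset\neq\sigma\in\Sigma_\alpha\},\qquad
\Sigma_\gamma=\bigcap_{\alpha<\gamma}\Sigma_\alpha,\qquad
\bigcap_{\alpha<\lambda}\Sigma_\alpha=\{\emptyset\}.
\end{equation}

\emph{Case $\dim R>0$.} Choose a one-dimensional domain $B$ which is a quotient of $R$, and a non-zero non-unit $t\in B$. Let $M$ be the $B$-module with generators $e_\sigma$, for $\sigma\in\Sigma$, and relations
\[
te_\emptyset=0,\qquad te_\sigma=e_{\sigma^-}.
\]
It is $\m$-power torsion. Fix representatives of $B/tB$ including $0$ and $1$. Each element of $M$ is uniquely a finite sum $\sum c_\sigma e_\sigma$ with the $c_\sigma$ among these representatives. For existence, reduce the coefficients starting from the longest sequences. For uniqueness, note that in a non-trivial combination of the relations, a longest sequence occurring has a non-zero multiple of $t$ as its coefficient.

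The submodule $M_\alpha$ generated by the $e_\sigma$ with $\sigma\in\Sigma_\alpha$ consists of the elements whose normal form involves only $\Sigma_\alpha$. By \eqref{eq:tree}, we have $M_{\alpha+1}=tM_\alpha$, $M_\gamma=\bigcap_{\alpha<\gamma}M_\alpha$ and $\bigcap_{\alpha<\lambda}M_\alpha=Be_\emptyset$. By transfinite induction, every endomorphism of $M$ preserves every $M_\alpha$.

Since $Be_\emptyset$ has finite length, Lemma \ref{lem:units} gives $a\in I(M)$ fixing $e_\emptyset$. The element $v_\alpha=a(e_{(\alpha)})$ lies in $M_\alpha$. It does not lie in all the $M_\beta$, because $tv_\alpha=e_\emptyset\neq0$. So the fibres of $\alpha\mapsto v_\alpha$ are bounded in $\lambda$. By regularity this map takes $\lambda$ values, and $L=\im a\in\kk$ is as required.

\emph{Case $\dim R=0$.} Now $\Spec R$ is a connected component of $X$ and $\D_Z(X)=\D(R)$. Choose $0\neq x\in\m$ with $\m x=0$. Let $P$ be the complex of free modules with basis $e_\sigma$, where a sequence of length $n$ has degree $-n$, and with differential $de_\emptyset=0$, $de_\sigma=xe_{\sigma^-}$. The morphism $R\to P$ given by $e_\emptyset$ is null, so it is fixed by some $a\in I(P)$. As $P$ is bounded above, we may represent $a$ by a chain map. Its reduction $\bar a$ on $M=P/\m P$ fixes $e_\emptyset$.

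Define a linear operator $t$ on $M$ by $te_\emptyset=0$ and $te_\sigma=e_{\sigma^-}$. Multiplication by $x$ identifies $M$ with $xP$, so $ad=da$ yields $\bar at=t\bar a$. The spans $M_\alpha$ of the sets $\Sigma_\alpha$ satisfy the same formulas as before, with $k$ in place of $B$. By the same argument, the elements $\bar a(e_{(\alpha)})$ take $\lambda$ values. Now the $e_{(\alpha)}-e_{(0)}$ are cycles of $P$, and all boundaries lie in $\m P$. Hence $L=\im H^{-1}(a)\in\kk$ has cardinality at least $\lambda$.
\end{proof}

Next we pass from one degree to all degrees. The dichotomy behind this step is that of Buchweitz and Flenner \cite{BF}: a commutative noetherian ring has indecomposable perfect complexes of unbounded length unless it is hereditary.

\begin{lem}\label{lem:degrees}
Assume that $R$ is not regular or that $\dim R\geq2$. If $k\in\kk$, then $k\in\kn$.
\end{lem}

\begin{proof}
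Let $C$ be a bounded complex whose non-zero cohomology sheaves are copies of $k$, in degrees $i_0<\dots<i_l$. Its truncation to $[i_{j-1},i_j]$ defines a class $\xi_j\in\Ext_R^{i_j-i_{j-1}+1}(k,k)$. Call $C$ a \emph{chain} if all the $\xi_j$ are non-zero.

An endomorphism of $C^{(\lambda)}$ acts on each $H^{i_j}$ by a matrix over $k$. If $C$ is a chain, all these matrices are equal. Indeed, the endomorphism is compatible with the connecting morphisms $\xi_j^{(\lambda)}$, and $\Ext_R^*(k,-)$ commutes with direct sums. So corresponding entries $c,c'$ of consecutive matrices satisfy $c\xi_j=c'\xi_j$.

We claim that there is $e\geq1$ such that, for every $m\geq1$, some chain has non-zero cohomology in degrees $0$ and $-me$. If $R$ is not regular, take $e=1$ and the cocone of a non-zero morphism $k\to k[m+1]$.

If $R$ is regular of dimension $n\geq2$, take $e=n-1$ and $0\neq\xi\in\Ext_R^n(k,k)$. Starting from $k$, suppose that we have a chain $C$ with cohomology in degrees $0,-e,\dots,-me$. Since $\Ext_R^{>n}(k,k)=0$, the morphism
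\[
\xi[me]\colon\tau_{\leq-me}C=k[me]\longrightarrow k[me+n]
\]
extends to $C$. The cocone of the extension has one new cohomology sheaf $k$, in degree $-(m+1)e$, attached by $\pm\xi$. So it is again a chain, and the claim follows.

Using shifts, we obtain for every $d\in e\ZZ$ a chain $C_d$ with $H^0(C_d)=H^d(C_d)=k$. Let $\lambda$ be infinite and put $A=\bigoplus_{d\in e\ZZ}C_d^{(\lambda)}$. By Lemma \ref{lem:walker}, $H^0(A)\in\kk$. So Lemma \ref{lem:graded}(iii) gives $a\in I(A)$ with $H^0(a)=\id$. The diagonal component of $a$ on $C_d^{(\lambda)}$ is the identity on $H^0$, hence also on $H^d$. Thus $\im H^*(a)\in\kk$ surjects onto $\bigoplus_{d\in e\ZZ}k^{(\lambda)}[-d]$. Finally, $k\langle\lambda\rangle$ is the direct sum of $e$ shifts of this graded sheaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unb}]
Suppose that $\ko_{X,z}$ is not regular or has dimension at least $2$ for some $z\in Z$. Specializing, we may assume that $z$ is closed. By Corollary \ref{cor:comp}, the restriction of $\F$ to $\Db_Z(X)$ is faithful or zero.

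In the first case $I(P)=0$ for all $P\in\Dp_Z(X)$. By Lemma \ref{lem:units}, $\Hom(P,A)=0$ for all $A\in\ker\F$. Since $\Dp_Z(X)$ generates $\D_Z(X)$ \cite[Thm.\ 6.8]{Ro}, we get $\ker\F=0$, and $\F$ is faithful.

In the second case $\ko_z\in\kn$ by Lemma \ref{lem:degrees}. Two irreducible components of $Z$ which meet have a closed point in common. Hence, by connectedness and Lemma \ref{lem:spread}, $\kn$ contains the direct sum $M$ of the structure sheaves of the reduced irreducible components of $Z$. Any direct sum of sheaves $\ko_V$, with $V\subseteq Z$ integral and closed, is a quotient of some $M^{(\lambda)}$. So it lies in $\kn$, as does its injective hull. Thus $\kn$ contains all injective sheaves, and therefore all sheaves. Every graded sheaf $L$ embeds in $(\bigoplus_nL^n)\langle1\rangle$, so it lies in $\kk$. By Lemma \ref{lem:graded}(iii), $\F$ is zero.

Conversely, suppose that $\ko_{X,z}$ is regular of dimension at most $1$ for all $z\in Z$. Then every sheaf has an injective resolution of length at most $1$. For $A\in\D_Z(X)$, let $E_n$ be such a resolution of $H^n(A)[-n]$. The morphism $\tau_{\leq n}A\to E_n$ extends to $A$, because $\Hom((\tau_{>n}A)[-1],E_n)=0$ for degree reasons. These extensions give a quasi-isomorphism $A\to\prod_nE_n=\bigoplus_nE_n$. In particular each $A\to\tau_{\geq n}A$ splits.

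Let $\cat{K}$ be the thick subcategory of cohomologically bounded below complexes. A morphism from $A$ to an object of $\cat{K}$ factors through some $\tau_{\geq n}A$, so it is fixed by a projector onto this summand. By Lemma \ref{lem:quot}, the functor $\D_Z(X)\to\D_Z(X)/\cat{K}$ is full. It is neither faithful nor zero, since $0\neq\cat{K}\neq\D_Z(X)$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

For noetherian schemes the criterion of Theorem \ref{thm:main} reduces to connectedness. In general no topological criterion exists. Fix a field $\Bbbk$.

\begin{prop}
There are homeomorphic quasi-compact quasi-separated $\Bbbk$-schemes $X_1$ and $X_2$ such that full implies faithful for $\Dp(X_2)$ but not for $\Dp(X_1)$.
\end{prop}

\begin{proof}
We use compactified infinite chains of affine and of projective lines, similar to an example of de Jong \cite[Ex.\ 4.1.12]{BhS}. Let $\Lambda$ be the ring of eventually constant sequences in $\Bbbk$, let $T=\Spec\Lambda$, and set
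\[
B=\{(f_n)\in\Lambda[t]:f_n(1)=f_{n+1}(0)\text{ for all }n\},\qquad X_1=\Spec B.
\]
The finitely supported sequences form a proper non-zero ideal of $B$. It is pure, because it contains the elements $(1,\dots,1,1-t,0,0,\dots)$.

As $B$ contains $(t^2-t)\Lambda[t]$, the open subscheme of $X_1$ where $t^2-t$ is invertible is $T\times(\mathbb{A}^1\setminus\{0,1\})$. Let $X_2$ be obtained by gluing $X_1$ and $T\times(\mathbb{P}^1\setminus\{0,1\})$ along it. A global function on $X_2$ is an element of $B$ with every $f_n$ constant, so $\Gamma(X_2,\ko_{X_2})=\Bbbk$. The claims about functors now follow from Theorem \ref{thm:main}.

The ring $\Lambda[t]$ is integral over $B$, since it is generated by idempotents and by $t$, with $t^2-t\in B$. Hence $T\times\mathbb{A}^1\to X_1$ and $T\times\mathbb{P}^1\to X_2$ are closed surjections, and so quotient maps. They identify only points of $T\times\{0,1\}$, and in the same way. As $T$ is a limit of finite disjoint unions of copies of $\Spec\Bbbk$, both sources have the product topology. Any bijection $\mathbb{A}^1\to\mathbb{P}^1$ fixing $0$, $1$ and the generic point is a homeomorphism, and it induces a homeomorphism $X_1\to X_2$.
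\end{proof}

\begin{remark}
The chain condition in Theorem \ref{thm:cat} is optimal for commutative rings. Suppose that a commutative ring $R$ contains a sequence which satisfies \eqref{eq:seq} and is not eventually constant. The ideal it generates is pure, and it is not finitely generated by Remark \ref{rmk:win}. By Theorem \ref{thm:main} it equals $I(R)$ for some full exact functor on $\Dp(R)$. The kernel of this functor is not an orthogonal summand, by Theorem \ref{thm:cat}.
\end{remark}

\begin{remark}
Idempotent completeness is also needed in Theorem \ref{thm:cat}. Let $\cat{S}\subseteq\Dp(\Bbbk)\times\Dp(\Bbbk)$ consist of the pairs whose Euler characteristics have even sum. All its endomorphism rings are finite-dimensional. The object $(\Bbbk,\Bbbk)$ is indecomposable in $\cat{S}$, and every non-zero object receives a non-zero morphism from one of its shifts. So $\cat{S}$ has no non-trivial orthogonal decomposition. Yet the first projection is full, non-zero and not faithful.
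\end{remark}

\end{document}
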